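\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theoreme}{Theorem}[section]
\newtheorem{prop}[theoreme]{Proposition}
\newtheorem{lemme}[theoreme]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\dist}{{\rm dist}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\proof}{\noindent{\bf Proof : }}
\newcommand{\example}{\noindent{\bf Example : }}
\newcommand{\remark}{\noindent{\bf Remark : }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Diffraction of point processes without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove square integrability from the existence theorem for the diffraction measure. For every stationary
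ergodic point process, the pattern given by a Gaussian beam converges almost surely wherever it stays locally bounded.
Elsewhere it tends to infinity, always in dimension one, and in dimension $d\geq2$ under a logarithmic moment
whose critical order is $d-1$. We also find exactly which Bochner--Riesz beams can replace the Gaussian one
under a moment of order $p\leq2$.
\end{abstract}

\noindent
In a diffraction experiment, a beam lights part of a material and one records the scattered intensity.
Let the atoms form a locally finite set $\chi\subset\R^d$, and put $\mu=\sum_{x\in\chi}\delta_x$.
A beam of profile $w\geq0$ and width $R$ gives the atom $x$ the weight $w_R(x)=w(x/R)$. The recorded pattern is the measure
$$J_R^w(dk)=\frac{|\widehat{w_R\mu}(k)|^2}{\|w_R\|_2^2}\,dk,\qquad
\widehat{w_R\mu}(k)=\sum_{x\in\chi}w_R(x)e^{-2\pi ik\cdot x}.$$
When $w$ is the indicator of the unit ball $B_1$, this is the Fourier transform $\widehat{\gamma_R}$ of the
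autocorrelation $\gamma_R$ of $\chi\cap B_R$ (Hof \cite{Hof}).

Let $\chi$ be a stationary ergodic point process and $N=\mu(B_1)$. Gou\'er\'e \cite[Theorem 1.1]{Gouere} proved that,
if $\E N^2<\infty$, then $\gamma_R$ converges a.s.\ to the intensity $I(\widetilde P)$ of the Palm measure.
It follows that $\widehat{\gamma_R}\to\widehat{I(\widetilde P)}$ vaguely.
This theorem has since been extended to random measures and to locally compact abelian groups \cite{BL,LS,BBM}.
Smooth cutoffs are used for tempered distributions in \cite{ST}, and for limit laws at a fixed frequency in \cite{Bj}.
All the existence theorems for stationary processes that we know of assume a finite local second moment.

For the autocorrelation this assumption is necessary: if $\E N^2=\infty$, the ergodic theorem gives $\gamma_R(B_2)\to\infty$.
But the divergence may come from a small set of frequencies, for instance the forward direction $k=0$.
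We therefore work with the pattern itself. Theorem \ref{th-main} constructs the diffraction measure with no moment
assumption, not even a finite intensity. Section \ref{sec-div} describes what happens at the remaining frequencies.
Section \ref{sec-compact} shows that the sharp ball has to be given up under any moment of order less than $2$.

\section{Diffraction of a Gaussian beam}

\subsection{The diffraction measure}

Throughout, $\chi$ is a stationary ergodic point process on $\R^d$. We write $\tau_a\mu=\mu(\cdot+a)$ and $\jap{x}=1+|x|$.
The inverse Fourier transform of $\theta$ is $\check\theta$, and the spectrum of a function is the support of its Fourier transform. Put
$$g(x)=e^{-\pi|x|^2},\qquad A_R=\widehat{g_R\mu},\qquad J_R=J_R^g.$$
If $g_R\mu$ has infinite mass, we set $|A_R|\equiv\infty$.

\begin{theoreme}\label{th-main}
Let $\chi$ be any stationary ergodic point process on $\R^d$. There exist a nonrandom open set $U\subset\R^d$
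(possibly empty) and a nonrandom Radon measure $\sigma$ on $U$ with the following properties.
\begin{enumerate}
\item Almost surely, $J_R\to\sigma$ vaguely on $U$ as $R\to\infty$.
\item Almost surely, $\limsup_R J_R(V)=\infty$ for every open set $V\not\subset U$.
\item For $\theta\in C_c^\infty(U)$, the limit $h_\theta=\lim_R\check\theta*(g_R\mu)$ exists a.s. It is a stationary field, and
$\int|\theta|^2d\sigma=\E|h_\theta(0)|^2$.
\item The conditions $\E N^2<\infty$, $0\in U$ and $U=\R^d$ are equivalent. When they hold, $\sigma=\widehat{I(\widetilde P)}$.
\end{enumerate}
\end{theoreme}

If $\mu(B_r)$ grows at most polynomially, then $h_\theta=\check\theta*\mu$. In general $\mu$ is not tempered,
and this convolution need not be defined.

\medskip
\example Give each point of a Poisson process of intensity $1$ an independent mark $n\geq1$. Replace the point by a Poisson number,
of mean $n$, of independent Gaussian points centred at it, with covariance $n^{2\beta}{\rm Id}$. Assume that $0<\beta<1/d$,
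$\E n<\infty$ and $\E n^{2-d\beta}=\infty$. For $\theta\in C_c^\infty(\R^d\setminus\{0\})$, Campbell's formula gives
$\E|\check\theta*\mu(0)|^2=\int|\theta|^2S\,dk$, where
$$S(k)=\E n+\E\big[n^2e^{-4\pi^2n^{2\beta}|k|^2}\big].$$
This function is locally bounded away from $0$ and is not integrable at $0$. By the description of $U$ in Section \ref{sec-proof},
$U=\R^d\setminus\{0\}$ and $\sigma=S\,dk$. So this process has a diffraction measure but no autocorrelation.

\medskip
\remark Without ergodicity, the ergodic decomposition gives assertions 1 and 2 with $U$ and $\sigma$ random.

\subsection{Localization in frequency}

As a function of $t=R^{-2}$ and $k$, the amplitude $A_R(k)$ solves the heat equation.
The next lemma is a local form of Matsuzawa's description of distributions as initial values of such solutions \cite{Mat}.
Let $U_0(\mu)$ be the union of the open sets $V$ such that $\int_V|A_R|^2=O(R^n)$ for some $n$.
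If $U_0(\mu)\neq\emptyset$, then all the measures $g_R\mu$ are finite and the $A_R$ are entire functions on $\C^d$.

\begin{lemme}\label{lem-loc}
Let $\mu$ be a deterministic positive measure and $U_0=U_0(\mu)$.
\begin{enumerate}
\item $A_R$ converges in ${\cal D}'(U_0)$ to a distribution $T$. For $\theta\in C_c^\infty(U_0)$, let $h_\theta$ be the inverse Fourier
transform of $\theta T$. It is a smooth function of polynomial growth.
\item Let $\zeta\in C_c^\infty(U_0)$ be equal to $1$ near a compact set $K$. There is $c>0$ such that
$$A_R(z)=\widehat{g_Rh_\zeta}(z)+O(e^{-cR^2})\qquad\hbox{uniformly for }z\in K+iB_c.$$
\item $U_0(\tau_a\mu)=U_0(\mu)$, and replacing $\mu$ by $\tau_a\mu$ replaces $h_\theta$ by $h_\theta(\cdot+a)$.
\end{enumerate}
\end{lemme}

\proof Put $u_t=A_{1/\sqrt t}$, so that $\partial_tu=\Delta u/4\pi$. On a given compact subset of $U_0$,
the $L^1$ norm of $u_t$ is $O(t^{-n})$ for some integer $n$. For a test function $\phi$ supported there,
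the $m$-th derivative of $t\mapsto\int u_t\phi$ is
$$(4\pi)^{-m}\int u_t\,\Delta^m\phi=O(t^{-n}\|\phi\|_{C^{2m}}).$$
Apply Taylor's formula at $t=1$, with integral remainder of order $n+1$. Since $(s-t)^ns^{-n}\leq1$ for $t\leq s$,
we find that $\int u_t\phi$ converges as $t\to0$, and that
\begin{equation}\label{eq-order}
\Big|\int u_t\phi\Big|\leq C\|\phi\|_{C^{2n+2}},\qquad 0<t\leq1.
\end{equation}
This proves assertion 1.

Let $G_t(z)=t^{-d/2}e^{-\pi z\cdot z/t}$, and let $z$ be real and close to $K$. The function
$s\mapsto\int u_s\,\zeta\,G_{t-s}(z-\cdot)$ tends to $u_t(z)$ as $s\uparrow t$, and to $\widehat{g_Rh_\zeta}(z)$ as $s\downarrow0$.
Differentiating it gives
$$u_t(z)-\widehat{g_Rh_\zeta}(z)=\frac1{4\pi}\int_0^t\!\!\int u_s\,\big[\Delta(\zeta\Gamma)-\zeta\Delta\Gamma\big]\,dk\,ds,
\qquad \Gamma(k)=G_{t-s}(z-k).$$
The bracket is supported in the support of $\nabla\zeta$, which is at positive distance from $K$.
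Hence its $C^{2n+2}$ norm is $O(e^{-c/(t-s)})$, uniformly for $z$ in a small complex neighbourhood of $K$.
By (\ref{eq-order}), the right side is holomorphic there and is $O(e^{-c/t})$.
The identity extends by analytic continuation, which proves assertion 2.

For $\nu=\mu$ and for $\nu=h_\zeta\,dx$ we have
$$\widehat{g_R\tau_a\nu}(k)=e^{2\pi ia\cdot k}g_R(a)\,\widehat{g_R\nu}(k+ia/R^2).$$
So, on $K$, $\widehat{g_R\tau_a\mu}$ differs by $O(e^{-cR^2})$ from the Fourier transform of $g_Rh_\zeta(\cdot+a)$.
That transform is polynomially bounded in $R$ and converges to $e^{2\pi ia\cdot k}\zeta T$. Assertion 3 follows. \qed

\subsection{Proof of Theorem \ref{th-main}}\label{sec-proof}

We use Wiener's ergodic theorem in the following form. Let $Y(x)=Y_0(\tau_x\mu)\geq0$, and let $v\not\equiv0$ be bounded, integrable,
radial and nonincreasing. Then $R^{-d}\int v_RY\to\E Y(0)\int v$ a.s. This follows from the case of balls by superposition,
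and by truncation if $\E Y(0)=\infty$.

\begin{lemme}\label{lem-erg}
Let $\nu$ be a complex measure which depends equivariantly on $\mu$, and such that $|\nu|(B_r)$ a.s.\ grows at most polynomially.
Let $w$ be $g$ or $(1-|x|^2)_+^\delta$ with $\delta>0$, and let $\theta\in C_c^\infty(\R^d)$. Then a.s.
$$\liminf_R\frac{\|\check\theta*(w_R\nu)\|_2^2}{\|w_R\|_2^2}\geq\E|\check\theta*\nu(0)|^2 .$$
If $\E[|\nu|(B_1)^2]<\infty$, the quotient converges a.s.\ to the right side.
\end{lemme}

\proof For some $\beta\in(0,1]$ and all $R\geq1$,
$$|w_R(x)-w_R(y)|\leq CR^{-\beta}\jap{x-y}^{d+1}\jap{x/R}^{-d}.$$
Therefore
$$|\check\theta*(w_R\nu)-w_R\,(\check\theta*\nu)|(x)\leq CR^{-\beta}\jap{x/R}^{-d}\,Y(x),$$
where $Y=(\jap{\cdot}^{d+1}|\check\theta|)*|\nu|$ is stationary and finite. On $\{Y\leq L\}$, the right side has $L^2$ norm $o(R^{d/2})$.
Apply the ergodic theorem to $|\check\theta*\nu|^21_{Y\leq L}$ and let $L\to\infty$. This gives the first claim.
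Under the moment assumption, $\E Y(0)^2<\infty$ by Minkowski's inequality. The error is then $o(R^{d/2})$ in $L^2(\R^d)$, without truncation. \qed

By Lemma \ref{lem-loc} and ergodicity, $U_0$ is a.s.\ nonrandom and the fields $h_\theta$ are stationary.
Define $U$ as the set of $k\in U_0$ for which some $\zeta\in C_c^\infty(U_0)$, equal to $1$ near $k$, satisfies $\E|h_\zeta(0)|^2<\infty$.
We have $h_\theta=\check\theta*h_\zeta$ whenever $\zeta=1$ near the support of $\theta$.
A partition of unity and Minkowski's inequality then give $\E|h_\theta(0)|^2<\infty$ for every $\theta\in C_c^\infty(U)$.

Let $\theta\in C_c^\infty(U_0)$ and choose such a $\zeta$. By Lemma \ref{lem-loc} and Plancherel's theorem,
$$\|\theta A_R\|_2=\|\check\theta*(g_Rh_\zeta)\|_2+o(1).$$
Lemma \ref{lem-erg}, applied to $\nu=h_\zeta\,dx$, gives
\begin{equation}\label{eq-liminf}
\liminf_R\int|\theta|^2dJ_R\geq\E|h_\theta(0)|^2\quad\hbox{a.s.}
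\end{equation}
If $\theta\in C_c^\infty(U)$, we can take $\zeta\in C_c^\infty(U)$. Then $\int|\theta|^2dJ_R\to\E|h_\theta(0)|^2$ a.s.
Apply this to a countable family of $\theta$ whose squares are dense in the nonnegative functions of $C_c(U)$.
We obtain assertions 1 and 3.

Suppose that a ball $V$ contains a point $k\in U_0\setminus U$. Take $\theta\in C_c^\infty(V\cap U_0)$ equal to $1$ near $k$.
The right side of (\ref{eq-liminf}) is then infinite. Using a countable base of balls, we get that a.s.
\begin{equation}\label{eq-infinite}
J_R(V)\to\infty\quad\hbox{for every open $V$ which meets }U_0\setminus U.
\end{equation}
If $V\not\subset U_0$, then $J_R(V)$ is unbounded by the definition of $U_0$. This proves assertion 2.

If $\E N^2<\infty$, then $\mu$ has polynomial growth and $h_\theta(0)=\check\theta*\mu(0)$ is square integrable, so $U=\R^d$.
Campbell's formula gives $\E|\check\theta*\mu(0)|^2=\int|\theta|^2d\widehat{I(\widetilde P)}$, which identifies $\sigma$.
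Conversely, let $0\in U$. Choose $\theta\in C_c^\infty(U)$ with $\check\theta\geq0$ and $\check\theta(0)>0$.
For some $c,r>0$ we have $\check\theta*(g_R\mu)(x)\geq c\mu(x+B_r)$ on $B_R$, for all $R\geq1$.
Since $\int|\theta|^2dJ_R$ is bounded, the ergodic theorem gives $\E\mu(B_r)^2<\infty$. \qed

\section{The frequencies outside $U$}\label{sec-div}

\subsection{Divergence to infinity}

Extend $\sigma$ to $\R^d$ by setting $\sigma(A)=\infty$ if $A\not\subset U$. We ask whether $J_R$ converges to this extended measure,
that is, whether the upper limit in Theorem \ref{th-main} is a limit.

\begin{theoreme}\label{th-div}
Assume that $d=1$, or that $\E\log^q(1+N)<\infty$ for some $q>d-1$. Then a.s.\ $J_R(V)\to\infty$ for every open $V\not\subset U$.
Consequently, a.s., for all open $V$ and all compact $K$ in $\R^d$,
$$\liminf_RJ_R(V)\geq\sigma(V),\qquad\limsup_RJ_R(K)\leq\sigma(K).$$
\end{theoreme}

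On the line, the diffraction measure thus exists, with values in $[0,\infty]$, for all stationary ergodic point processes.
In higher dimension this is false, and the exponent $d-1$ cannot be lowered.

\begin{prop}\label{prop-osc}
Let $d\geq2$. There is a stationary ergodic point process with $\E\log^q(1+N)<\infty$ for all $q<d-1$, and an open box $V$, such that a.s.
$$\liminf_RJ_R(V)=0,\qquad\limsup_RJ_R(V)=\infty.$$
\end{prop}

\remark For $d\geq2$, we do not know whether Theorem \ref{th-div} holds at the endpoint $q=d-1$.

\subsection{An example of an oscillating pattern}

We prove Proposition \ref{prop-osc}. Put $L_j=2^{2^j}$. Let $(Y_m)_{m\in\Z^{d-1}}$ be i.i.d., equal to $2^{L_j}$ with probability
$(j/L_j)^{d-1}$ for $j\geq2$, and equal to $1$ otherwise. Let $u=(u_1,u')$ be independent and uniform on $[0,1)^d$. The process
$$\chi=u+\bigcup_m\,(Y_m^{-1}\Z)\times\{m\}$$
is stationary and ergodic, and it has the stated moments. By the Borel--Cantelli lemma, a.s.\ for all large $j$, the value $2^{L_j}$ is taken at some
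$m$ with $|m|\leq L_j/\sqrt j$, and at no $m$ with $|m|\leq L_j/j^3$. In particular every $g_R\mu$ is finite.

Take $V=(1/4,1/3)\times(0,1)^{d-1}$, and apply Poisson summation on each line. For large $R$, the term of frequency zero dominates, uniformly in $m$.
Its modulus is $Y_mRe^{-\pi R^2k_1^2}$. Parseval's identity in the other variables gives
$$J_R(V)=e^{-(\pi/8+o(1))R^2}\sum_mY_m^2\,g_R(u'+m)^2.$$
For $R^2=L_j/\sqrt j$, one term of the sum is at least $4^{\sqrt jR^2}e^{-CR^2}$. So $J_R(V)\to\infty$ along this sequence.

Now take $R^2=L_j^{3/2}$. If $Y_m=2^{L_i}$ with $i>j$, then $R^2\leq L_i^{3/4}$ and, for large $j$,
$$Y_m^2g_R(u'+m)\leq\exp\big(2L_i-L_i^2/(i^6R^2)\big)\leq1.$$
The sum is therefore at most $CR^{d-1}4^{L_j}=e^{o(R^2)}$, and $J_R(V)\to0$ along this sequence. \qed

\subsection{Functions of exponential type}

We use the two theorems of Beurling and Malliavin \cite{BM1,BM2}; see also \cite[Theorem 0.1]{BH} and \cite[Lecture 2]{Pol}. Let $\eps>0$.
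\begin{itemize}
\item[(BM1)] Let $M\geq0$ be Lipschitz on $\R$, with $\int M(t)(1+t^2)^{-1}dt<\infty$. There is a nonzero $\psi\in L^2(\R)$ with spectrum in
$[-\eps,\eps]$ such that $|\psi|\leq e^{-M}$.
\item[(BM2)] Let $\Lambda\subset\frac12\Z$. Assume that $\sum|I_n|^2/(1+\dist(0,I_n)^2)<\infty$ for every family of disjoint bounded intervals
with $\#(\Lambda\cap I_n)\geq\eps|I_n|$. There is a nonzero $F\in L^2(\R)$ with spectrum in $[-\eps,\eps]$ which vanishes on $\Lambda$.
\end{itemize}
In (BM2), the assumption implies that the exterior density of $\Lambda$ is at most $\eps$, which is less than the length of the spectral interval.

\begin{lemme}\label{lem-zeros}
Let $F\in L^2(\R)$ be nonzero, with spectrum in $[-\eps,\eps]$. Put $P_r(z)=\prod\frac{z-\lambda}r$, where $\lambda$ runs over the zeros of $F$
in $|z|\leq4r$, with multiplicity. There is an absolute constant $C$ such that, for large $r$, we have $\deg P_r\leq C\eps r$ and
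$$|F/P_r|\leq e^{C\eps r}\ \hbox{ for }|z|\leq5r,\qquad|F/P_r|\geq e^{-C\eps r}\ \hbox{ for }|z|\leq2r.$$
Moreover, every factor of $P_r$ has modulus at least $1$ for $|z|\geq5r$.
\end{lemme}

\proof The last claim is clear. We have $|F(z)|\leq Ae^{2\pi\eps|z|}$ for some $A$. Jensen's formula on $|z|=8r$ bounds the degree,
and the maximum principle gives the upper bound. At a fixed $z_0$ with $F(z_0)\neq0$, we have $|F/P_r|\geq|F(z_0)|5^{-\deg P_r}$.
The lower bound follows from Harnack's inequality for $C\eps r-\log|F/P_r|$ in $|z|<4r$. \qed

\begin{lemme}\label{lem-approx}
Let $W=e^M$, where $M$ is as in (BM1) and $M(t)=o(|t|)$. Let $\eta>0$. There is $c>0$ such that, for large $R$, some bounded function
$\phi_R$ with spectrum in $[-2\eta,2\eta]$ satisfies $W|g_R-\phi_R|\leq e^{-cR^2}$ on $\R$.
\end{lemme}

\proof Let $\eps<\eta$ be small, take $\psi$ from (BM1), and put $r=\eta R^2$. Define $P_r$ from the zeros of $\psi$, and put $\psi_r=\psi/P_r$.
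This function has spectrum in $[-\eps,\eps]$. By Lemma \ref{lem-zeros}, $W|\psi_r|\leq e^{C\eps r}$ on $\R$ for large $r$. Let
$$v=1_{[-r,r]}\,\frac{g_R-g_R(r)}{\psi_r},\qquad\hbox{where }g_R(r)=e^{-\pi\eta r}.$$
Let $|k|\geq\eta$. In the integral defining $\widehat v(k)$, replace $[-r,r]$ by the three other sides of the rectangle of height $r$,
in the half-plane where $e^{-2\pi ikz}$ decays. On these sides $|1/\psi_r|\leq e^{C\eps r}$.
On the horizontal side, $|g_R|\leq e^{\pi\eta r}$. On the vertical sides, at distance $y$ from the real axis,
$|g_R-g_R(r)|\leq C\eta y\,e^{-\pi\eta r+\pi\eta y}$. Hence
$$|\widehat v(k)|\leq Ce^{C\eps r}\big(re^{\pi\eta r-2\pi|k|r}+\eta k^{-2}e^{-\pi\eta r}\big).$$
Let $v_1$ be the inverse Fourier transform of $1_{[-\eta,\eta]}\widehat v$. Integrating over $|k|\geq\eta$ gives
$\|v-v_1\|_\infty\leq Ce^{(C\eps-\pi\eta)r}$. Put $\phi_R=\psi_rv_1$. Then
$$W|g_R-\phi_R|\leq W\min(g_R,g_R(r))+Ce^{(2C\eps-\pi\eta)r}.$$
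The first term is at most $e^{-\pi\eta r+o(r)}$, because $g_R(t)\leq e^{-\pi\eta|t|}$ for $|t|\geq r$. It remains to choose $\eps$ small enough. \qed

Stationarity supplies the summability conditions in (BM1) and (BM2). Indeed, for any stationary sequence $(\ell_j)_{j\in\Z}$ with values in $[0,\infty]$,
\begin{equation}\label{eq-sum}
\E\sum_{j\neq0}\frac{\ell_j1_{\ell_j\leq|j|}}{j^2}\leq4,\qquad\hbox{so}\quad\sum_{j\neq0}\frac{\ell_j}{j^2}<\infty\ \hbox{ a.s.\ on }\{\ell_j=o(|j|)\}.
\end{equation}
The Beurling--Malliavin density of other random sequences was computed in \cite{SU}.

\subsection{Proof of Theorem \ref{th-div}}

Let $V$ be an open ball with $\P(\liminf_RJ_R(V)<\infty)>0$, and let $k_0\in V$. We show that $k_0\in U_0$.
By (\ref{eq-infinite}) this gives $V\subset U$, and the theorem follows on using a countable base of balls.

After a rotation and a dilation, we may assume that $V$ contains the first basis vector $e_1$. Fix $\eps>0$ so small that the compact set
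$$K=\{\pm e_1,\pm k_0\}+[-3\eps,3\eps]^d$$
lies in $V\cup(-V)$. Put $\|f\|_*^2=\int|f|^2\jap{x}^{d+1}dx$. From Step 2 on, constants may depend on the realization, but not on $r$ or $R$.

\medskip\noindent{\bf Step 1 : a one-sided inequality.} We claim that a.s.\ there is $L<\infty$ such that
\begin{equation}\label{eq-star}
\int f\,d\mu\leq L\|f\|_*
\end{equation}
for every real continuous $f$ with $\|f\|_*<\infty$, with spectrum in $K$, and whose negative part $f_-$ is $\mu$-integrable.

Take a real even $\zeta\in C_c^\infty(V\cup(-V))$ equal to $1$ near $K$. Let ${\cal B}(L,n)$ be the set of configurations $\nu$
for which there exist $S\geq n$ and $|a|\leq S$ such that $g_S(\cdot+a)\nu$ is finite and
$$\int\big|\check\zeta*(g_S(\cdot+a)\nu)\big|^2\jap{y}^{-d-1}dy\leq L^2.$$
This set is analytic, hence measurable for the completed law.

Since $J_S$ is symmetric, there is a nonrandom $C$ such that, with positive probability,
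$\|\check\zeta*(g_S\mu)\|_2^2\leq CS^d$ for arbitrarily large $S$. For such an $S\geq n$, Markov's inequality shows that
$\tau_a\mu\in{\cal B}(L,n)$ for a proportion at least $1-C'/L^2$ of the points $a\in B_S$. By the ergodic theorem,
$\P({\cal B}(L,n))\geq1-C'/L^2$. These sets decrease with $n$, so a.s.\ $\mu\in\bigcap_n{\cal B}(L,n)$ for some $L$.

For such a $\mu$, write $v_n=g_{S_n}(\cdot+a_n)$ for the corresponding windows. Since $f=f*\check\zeta$, the Cauchy--Schwarz inequality gives
$\int fv_n\,d\mu\leq L\|f\|_*$. We have $0\leq v_n\leq1$, and a subsequence of $(v_n)$ converges pointwise to a constant
which is at least $e^{-\pi}$. Fatou's lemma gives (\ref{eq-star}), with $e^\pi L$ in place of $L$.

\medskip\noindent{\bf Step 2 : exponential growth.} Put $\alpha=(d-1)/q<1$ if $d\geq2$, and $\alpha=1/2$ if $d=1$.
By (BM1), there is a nonzero $\psi$ with spectrum in $[-\eps/2,\eps/2]$ and $|\psi|\leq e^{-\jap{t}^\alpha}$.
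The function $b=|\psi|^2*e^{-|\cdot|^\alpha}$ has spectrum in $[-\eps,\eps]$, and $b(t)\asymp e^{-|t|^\alpha}$. Define a stationary random measure on $\R$ by
$$\mu'(A)=\int1_A(x_1)\,b(x_2)\cdots b(x_d)\,\mu(dx).$$
For $d=1$ this is $\mu$. For $d\geq2$, the moment assumption and the Borel--Cantelli lemma show that the unit cube at $(0,m)$, $m\in\Z^{d-1}$,
has mass at most $e^{|m|^\alpha/2}$ for large $|m|$. So $\mu'$ is a.s.\ locally finite. We prove that a.s.
\begin{equation}\label{eq-exp}
\mu'([-r,r])\leq e^{Cr}\quad\hbox{for large }r.
\end{equation}
The idea is to apply (\ref{eq-star}) to a function which is nonnegative wherever $\mu'$ is large.

For an integer $\kappa$, put
$$D=\{j\in\Z:\mu'([j,j+1))>\kappa\},\qquad\Lambda=(D+\tfrac12)\cup(D+1).$$
By Birkhoff's theorem, $D$ has the same density $\rho_\kappa$ on both half-lines, and $\rho_\kappa\to0$ a.s.\ as $\kappa\to\infty$.
Let $\ell_j$ be the supremum of the lengths of the intervals $I\ni j$ with $\#(\Lambda\cap I)\geq\eps|I|$.
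For each $\kappa$ this is a stationary sequence, and $\ell_j=o(|j|)$ on the event $\{\rho_\kappa<\eps/4\}$.
Fix a typical realization and a $\kappa$ for which this event occurs.

Consider disjoint intervals $I_n$ as in (BM2). Those of length less than $2$ contribute a finite sum. All but finitely many of the others satisfy
$$|I_n|^2/\dist(0,I_n)^2\leq8\sum_{j\in I_n\cap\Z}\ell_j/j^2.$$
So (BM2) applies, by (\ref{eq-sum}). Let $F$ be the resulting function. Taking its real or imaginary part, we may assume that it is real on $\R$. Put
$$F_r=\frac F{P_r}\,Q_r,\qquad Q_r(z)=\prod_{\lambda\in\Lambda,\ |\lambda|\leq4r}\frac{z-\lambda}r,$$
$$T_r=\{t\in[-2r,2r]:\dist(t,\tfrac12\Z)\geq\tfrac18\}.$$
The polynomial $Q_r$ divides $P_r$. On $T_r$, Stirling's formula gives
$$|Q_r(t)|\geq\prod_{\lambda\in\frac12\Z}\min(1,|t-\lambda|/r)\geq e^{-Cr}.$$
By Lemma \ref{lem-zeros}, for large $r$ we therefore have $|F_r|\leq e^{Cr}$ on $\R$ and $|F_r|\geq e^{-Cr}$ on $T_r$.
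Also, $F_r$ vanishes on $\Lambda$, and its zeros in $[-4r,4r]$ are simple and belong to $\Lambda$.

Let $s=-1$ on the intervals $(j+\frac12,j+1)$, $j\in D$, and $s=1$ elsewhere. This function changes sign exactly on $\Lambda$.
Replacing $F_r$ by $-F_r$ if necessary, we have $sF_r\geq0$ on $[-4r,4r]$.
We correct the sign on the rest of the line by a classical device, Krein's product (see \cite[Chapter VII]{Levin}).
Let $\Omega$ be the interior of the closure of $\{sF_r<0\}$. It is a locally finite union of intervals whose endpoints are zeros of $F_r$. Put
$$H(z)=\exp\int_\Omega\Big(\frac1{t-z}-\frac t{1+t^2}\Big)dt.$$
This function extends meromorphically to $\C$, with simple zeros and poles at the endpoints. It is negative on $\Omega$ and positive on $\R\setminus\overline\Omega$.
In the upper half-plane its argument lies in $[0,\pi]$, and $|H(i)|=1$. Hence $|H(z)|\leq C\jap{z}^2/|\im z|$.
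Since $\Omega$ avoids $(-4r,4r)$, we also have $|\log H|\leq C$ on $[-2r,2r]$.

The product $G=F_rH$ is entire, $sG\geq0$ on $\R$, and $|G|\geq e^{-Cr}$ on $T_r$. Averaging the subharmonic function $\log|G|$ over unit discs gives
$$|G(z)|\leq e^{Cr}\jap{z}^2e^{2\pi\eps|\im z|}.$$
So $G$ has spectrum in $[-\eps,\eps]$. The function
$$f(x)=\sin(2\pi x_1)\,G(x_1)\,b(x_1)b(x_2)\cdots b(x_d)$$
then has spectrum in $K$, and $\|f\|_*\leq e^{Cr}$. It is nonnegative when $\lfloor x_1\rfloor\in D$. Thus
$$\int f_-\,d\mu\leq\kappa\sum_j\sup_{[j,j+1]}|Gb|\leq e^{Cr}.$$
By (\ref{eq-star}), $\int|f|\,d\mu\leq e^{Cr}$, and so $\mu'(T_r)\leq e^{Cr}$. By stationarity, the same bound holds a.s.\ for $T_r+\frac14$.
These two sets cover $[-r,r]$, which proves (\ref{eq-exp}).

\medskip\noindent{\bf Step 3 : an admissible weight.} We first upgrade (\ref{eq-exp}) to subexponential growth, as in Tanny's zero-one law \cite{Tanny}.
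Put $X_j=\log(1+\mu'([j,j+1)))$. By (\ref{eq-exp}), one of the invariant events $\{\limsup X_j/|j|<n\}$, $n\geq1$, occurs. On this event, put
$$M(t)=n+\sup_j\,(X_j-n|t-j|).$$
This function is finite, nonnegative and $n$-Lipschitz, and $M\geq X_j$ on $[j,j+1]$. The sequence $M(j)$ is stationary with bounded increments.
So $M(j)/j$ converges a.s.\ as $j\to\pm\infty$, by Birkhoff's theorem. The limits are $0$, because $M(j)/j\to0$ in probability.
By (\ref{eq-sum}), $\int M(t)(1+t^2)^{-1}dt<\infty$.

Hence Lemma \ref{lem-approx} applies to $W(t)=\exp(M(t)+2\jap{t}^\alpha)$. The function $\omega(x)=\prod_jW(x_j)^{-1}$ satisfies $\|\omega\|_*<\infty$ and
$$\int\omega\,d\mu\leq C\int W^{-1}d\mu'<\infty.$$

\medskip\noindent{\bf Step 4 : conclusion.} Take $\phi_R$ from Lemma \ref{lem-approx} with $\eta=\eps$, and put $\Phi_R(x)=\prod_j\phi_R(x_j)$.
In one variable, $\sup Wg_R=e^{o(R^2)}$. A telescoping sum therefore gives $|g_R-\Phi_R|\leq\omega$ on $\R^d$ for large $R$.
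In particular $\Phi_R$ is $\mu$-integrable and $\|\Phi_R\|_*\leq CR^{d+1}$.

For $|k-k_0|<\eps$, the real and imaginary parts of $\Phi_Re^{-2\pi ik\cdot x}$ have spectrum in $K$.
Applying (\ref{eq-star}) to them and to their opposites, we get
$$|A_R(k)|\leq\int\omega\,d\mu+2L\|\Phi_R\|_*\leq CR^{d+1}.$$
So $k_0\in U_0$. \qed

\section{Beams with compact support}\label{sec-compact}

\subsection{The critical regularity}

Let $\delta\geq0$, and let $w$ be the Bochner--Riesz profile, equal to $(1-|x|^2)^\delta$ on $B_1$ and to $0$ elsewhere. The ball corresponds to $\delta=0$.

\begin{theoreme}\label{th-BR}
Let $0<p\leq2$. The following assertions are equivalent.
\begin{enumerate}
\item For every stationary ergodic point process with $\E N^p<\infty$, a.s.\ $J_R^w\to\sigma$ vaguely on $U$.
\item $\delta\geq d\,(1/p-1/2)$.
\end{enumerate}
\end{theoreme}

The case $p=2$, $\delta=0$ is the convergence of the diffraction given by \cite{Gouere}. The case $p=2$, $\delta>0$ follows from Lemma \ref{lem-erg} with $\nu=\mu$.
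We assume from now on that $p<2$.

\medskip
\noindent{\bf Proof that 2 implies 1 : } By the Borel--Cantelli lemma, $\mu$ has polynomial growth. Let $\theta\in C_c^\infty(U)$, and let
$\zeta\in C_c^\infty(U)$ be equal to $1$ on the $2\eta$-neighbourhood of the support of $\theta$. Put $\nu=\mu-h_\zeta\,dx$.
By Lemma \ref{lem-erg} applied to $h_\zeta\,dx$, it suffices to show that $\|\check\theta*(w_R\nu)\|_2^2=o(R^d)$ a.s.

Take $\xi\in C_c^\infty(B_\eta)$ equal to $1$ near $0$, and put $r_R=w_R-w_R*\check\xi$. The distribution $\widehat\nu=(1-\zeta)\widehat\mu$ vanishes on
the $2\eta$-neighbourhood above. Therefore $\check\theta*(w_R\nu)=\check\theta*(r_R\nu)$.
The function $w$ has compact support, and its derivatives of order $\lceil\delta\rceil-1$ are H\"older of exponent $\delta+1-\lceil\delta\rceil$.
All the moments of $\check\xi$ of positive order vanish. Taylor's formula then gives $|r_R(x)|\leq C_nR^{-\delta}\jap{x/R}^{-n}$ for every $n$.
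With $Z_m=|\nu|(m+[0,1)^d)$, Young's inequality gives
$$\|\check\theta*(r_R\nu)\|_2^2\leq CR^{-2\delta}\sum_{m\in\Z^d}\jap{m/R}^{-2n}Z_m^2.$$
Now $\E Z_0^p<\infty$, and for every $L$
$$\sum_{|m|\leq r}Z_m^2\leq CL^2r^d+\Big(\sum_{|m|\leq r}Z_m^p1_{Z_m>L}\Big)^{2/p}.$$
Apply the ergodic theorem for $\Z^d$ and let $L\to\infty$. We find that the left side is $o(r^{2d/p})$ a.s. Taking $n>d/p$, we obtain
$\|\check\theta*(r_R\nu)\|_2^2=o(R^{2d/p-2\delta})$, which is $o(R^d)$. \qed

\subsection{An example where the edge of the beam dominates}

We prove that 1 implies 2. Put $a_i=1+2^{-i}/100$ and
$$c_\ell=(\delta_0+\delta_{a_1e_1})*\cdots*(\delta_0+\delta_{a_\ell e_1}).$$
This cluster has $2^\ell$ distinct points. For $0\leq j\leq\ell$, it has a group of $\binom\ell j$ points on the segment $[j,j+1/100]e_1$.
On the slab $\{0.4<k_1<0.6\}$ we have $|\widehat{c_\ell}(k)|=\prod_i|2\cos(\pi a_ik_1)|\leq1$.

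Let $\Pi$ be a Poisson process of pairs $(x,\ell)$, $\ell\geq1$, with intensity $\lambda_\ell\,dx$, where $\lambda_\ell=2^{-p\ell}\ell^{-5}$.
Let $\mu$ be the sum of the clusters $c_\ell$ translated to the points $x$. This is a stationary ergodic point process.
The number of clusters of type $\ell$ which meet $B_1$ is a Poisson variable of mean $O(\ell\lambda_\ell)$.
So $\E N^p<\infty$, by subadditivity if $p\leq1$ and by Minkowski's inequality if $p>1$.

Let $\zeta$ be a test function supported in the slab. The contributions of the different types to $\check\zeta*\mu(0)$ are independent and centred.
Their variances $\lambda_\ell\int|\zeta\widehat{c_\ell}|^2$ are summable. Hence the slab is contained in $U$. Let $V$ be a ball whose closure lies in the slab.
Assertion 1 implies that
$$Z(\Pi)=\sup_{R\geq1}R^{-d/2}\|\widehat{w_R\mu}\|_{L^2(V)}<\infty\quad\hbox{a.s.}$$

Let $\ell$ be large, put $\rho=\lambda_\ell^{-1/d}$, and let $X$ be independent of $\Pi$ and uniform on $[\rho,2\rho]^d$. By Mecke's formula,
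$$\P\big(Z(\Pi+\delta_{(X,\ell)})>L\big)=\E\big[\Pi([\rho,2\rho]^d\times\{\ell\})\,1_{Z(\Pi)>L}\big]\leq\sqrt{2\P(Z(\Pi)>L)}.$$
So, for some $L$ independent of $\ell$, both $Z(\Pi)$ and $Z(\Pi+\delta_{(X,\ell)})$ are at most $L$ with positive probability.
By subtraction, there is $x\in[\rho,2\rho]^d$ such that the cluster $c=\delta_x*c_\ell$ satisfies
\begin{equation}\label{eq-cluster}
\|\widehat{w_Rc}\|_{L^2(V)}\leq2LR^{d/2}\quad\hbox{for all }R\geq1.
\end{equation}

Put $j=\lfloor\ell/2\rfloor$ and $s_0=|x+je_1|^2$. Fix $\Theta\in C_c^\infty((-1,1))$ equal to $1$ on $[0,1/2]$.
The function $\Psi(y)=\Theta((|y|^2-s_0)/\rho)$ equals $1$ on the $j$-th group of $c$ and vanishes on the other groups.
Hence $|\widehat{\Psi c}|\geq\frac12\binom\ell j$ on $V$.

Weyl's fractional integration gives $\Theta(u)=\int_u^1(s-u)^\delta m(s)\,ds$ for $u\leq1$, with $m\in L^1(-\infty,1)$.
Put $R_s^2=s_0+\rho s$. On the support of $c$,
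$$\Psi=\rho^{-\delta}\int_{s<1,\ s_0+\rho s\geq1}R_s^{2\delta}\,w_{R_s}\,m(s)\,ds,$$
and $R_s\leq C\rho$ in this integral. By (\ref{eq-cluster}), $\binom\ell j\leq C\rho^{\delta+d/2}$.
Since $\rho^d=2^{p\ell}\ell^5$, letting $\ell\to\infty$ gives $p(\delta+d/2)\geq d$. \qed

\medskip
\remark Nothing is lost in passing from the ball to the Gaussian beam. More precisely, let $V$ be a bounded open set such that
$\widehat{\gamma_R}(V)$ is bounded with positive probability. Then $V\subset U$.

Indeed, put $n_R=\mu(B_R)$. By polar coordinates, there are a fixed interval $I$ and unit vectors $v_R$ such that
$F(t)=\widehat{1_{B_R}\mu}(tv_R)$ satisfies $\int_I|F|^2\leq CR^d$. We have $|F|\leq n_R$ on $\R$, and $F(i)\geq n_Re^{-2\pi R}$ by positivity.
Poisson's inequality for $\log|F|$ at $i$ gives $\log n_R\leq(1-c)\log n_R+CR$, where $c>0$ is the harmonic measure of $I$.
So $n_R\leq e^{CR}$, and every $g_R\mu$ is finite. Writing $g_R=\int_0^\infty1_{B_{sR}}2\pi se^{-\pi s^2}ds$, we see by Minkowski's inequality
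that $J_R(V)$ is bounded. Assertion 2 of Theorem \ref{th-main} then gives $V\subset U$.

\begin{thebibliography}{99}

\bibitem{BBM} M. Baake, M. Birkner and R. V. Moody, Diffraction of stochastic point sets: explicitly computable examples,
{\it Comm. Math. Phys.} 293 (2010).

\bibitem{BL} M. Baake and D. Lenz, Dynamical systems on translation bounded measures: pure point dynamical and diffraction spectra,
{\it Ergodic Theory Dynam. Systems} 24 (2004).

\bibitem{BH} Yu. Belov and V. Havin, The Beurling--Malliavin multiplier theorem and its analogs for the de Branges spaces, arXiv:1309.7130.

\bibitem{BM1} A. Beurling and P. Malliavin, On Fourier transforms of measures with compact support, {\it Acta Math.} 107 (1962).

\bibitem{BM2} A. Beurling and P. Malliavin, On the closure of characters and the zeros of entire functions, {\it Acta Math.} 118 (1967).

\bibitem{Bj} M. Bj\"orklund, Completely positive entropy and Fourier central limit theorems for stationary random measures, arXiv:2608.22342.

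\bibitem{Gouere} J.-B. Gou\'er\'e, Diffraction and Palm measure of point processes, arXiv preprint (August 2002).

\bibitem{Hof} A. Hof, On diffraction by aperiodic structures, {\it Comm. Math. Phys.} 169 (1995).

\bibitem{LS} D. Lenz and N. Strungaru, Pure point spectrum for measure dynamical systems on locally compact Abelian groups,
{\it J. Math. Pures Appl.} 92 (2009).

\bibitem{Levin} B. Ya. Levin, {\it Distribution of zeros of entire functions}, American Mathematical Society (1980).

\bibitem{Mat} T. Matsuzawa, A calculus approach to hyperfunctions II, {\it Trans. Amer. Math. Soc.} 313 (1989).

\bibitem{Pol} A. Poltoratski, Complex analysis in completeness, spectral and scattering problems, arXiv:2608.28801.

\bibitem{SU} K. Seip and A. M. Ulanovskii, The Beurling--Malliavin density of a random sequence, {\it Proc. Amer. Math. Soc.} 125 (1997).

\bibitem{ST} N. Strungaru and V. Terauds, Diffraction theory and almost periodic distributions, arXiv:1603.04796.

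\bibitem{Tanny} D. Tanny, A zero-one law for stationary sequences, {\it Z. Wahrsch. Verw. Gebiete} 30 (1974).

\end{thebibliography}

\end{document}
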